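# A restart proof of the optimality of the extended CUSUM test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moustakides (2008) proved that the extended CUSUM test is exactly optimal for detecting a change in the drift of a Brownian motion when the change can occur only at observed Poisson times. His proof computes two run-length functions by Itô calculus with jumps and then uses an identity between their derivatives. We prove optimality without computing any run length. The main step is to restart the statistic whenever it reaches the threshold and to count the restarts. The formulas for the optimal performance follow separately from Wald's identities. The optimality proof also applies to Lévy processes.

## 1. The theorem

Fix $\mu\neq0$ and $\lambda>0$. We observe a process $\xi$ and the arrival times $\tau_1<\tau_2<\cdots$ of a Poisson process of rate $\lambda$. Put $\tau_0=0$, and let $(\mathcal F_t)$ be the filtration of the observations.

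Let $W$ be a standard Brownian motion independent of the arrivals. Under $\mathbb P_\infty$ we have $\xi=W$. Under $\mathbb P_{\tau_n}$ we have $\xi_t=W_t+\mu(t-\tau_n)^+$. We write $\mathbb P_0=\mathbb P_{\tau_0}$.

The *extended Lorden measure* of a stopping time $T$ with values in $[0,\infty]$ is
$$
J(T)=\sup_{n\ge0}\,\operatorname{ess\,sup}D_n(T),\qquad 
D_n(T)=\mathbb E_{\tau_n}\big[(T-\tau_n)^+\mid\mathcal F_{\tau_n}\big].
$$
The *extended CUSUM test* $S_\nu$ is defined by
$$
u_t=\mu\xi_t-\tfrac12\mu^2t,\qquad y_t=u_t-\min_{n:\,\tau_n\le t}u_{\tau_n},\qquad S_\nu=\inf\{t\ge0:y_t\ge\nu\}.
$$

**Theorem** (Moustakides [10], Theorem 3 and (4.8)–(4.9)). *Let $\nu\ge0$.*

**(a)** *We have $J(S_\nu)=\mathbb E_0S_\nu$. Every stopping time $T$ with $\mathbb E_\infty T\ge\mathbb E_\infty S_\nu$ satisfies $J(T)\ge J(S_\nu)$.*

**(b)** *With $r=-\frac12+\sqrt{\frac14+\frac{2\lambda}{\mu^2}}$,*
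$$
\mathbb E_0S_\nu=\frac2{\mu^2}\Big[\nu-\frac r{r+1}(1-e^{-\nu})\Big],\qquad
\mathbb E_\infty S_\nu=\frac2{\mu^2}\Big[\frac{r+1}r(e^\nu-1)-\nu\Big].
$$

The last expression increases continuously from $0$ to $\infty$. So for each $\gamma\ge0$ there is a unique $\nu$ with $\mathbb E_\infty S_\nu=\gamma$, and this $S_\nu$ minimizes $J(T)$ subject to $\mathbb E_\infty T\ge\gamma$.

### Previous proofs

To my knowledge, the proof in [10] is the only published proof of this theorem. It has four stages:

1. It verifies piecewise formulas for the mean run lengths from every starting point, using a nonlocal differential equation and Itô's formula with jumps.
2. It bounds $J(T)$ from below in terms of these functions, continued beyond the threshold.
3. It reduces to $\mathbb E_\infty T=\gamma$ by a continuity argument in a second threshold.
4. It concludes by means of an identity between the derivatives of the two functions.

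For Page's ordinary CUSUM test [11] and Lorden's criterion [7], the known proofs of exact optimality are of two kinds. Some use stochastic calculus and explicit solutions of differential equations [14, 9, 2, 3]. Others solve an auxiliary optimal stopping or Bayes problem [8, 12, 1], followed in [4] by a limit from discrete to continuous time.

### What is new

The new step is the proof of the Lemma in Section 2. It shows directly that any prescribed threshold is optimal for any nondecreasing running cost, once a suitable constant is subtracted from the cost.

As a result, part (a) needs only the strong Markov property, the likelihood ratio, and the compensation formula for a Poisson process. It uses no Itô formula, differential equation, optimal stopping theory or discretization. Stages 1, 3 and 4 above disappear from the optimality proof, and stage 2 becomes one application of Tonelli's theorem. Part (b) is obtained by solving three linear equations. Section 5 extends (a) to Lévy processes, which appears to be new for this criterion.

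Several ideas are borrowed. Weighting the delays as in Section 3, and reducing to a monotone running cost, are ideas of Moustakides [8]. He obtained a discrete-time counterpart of the Lemma from optimal stopping theory. Our constant $c$ resembles a Gittins index, which also has a restart interpretation [6]. The decomposition into sequential tests in Section 4 is due to Page [11].

## 2. The restart lemma

The case $\nu=0$ is trivial. Fix $\nu>0$ and write
$$
S=S_\nu,\qquad B=e^\nu,\qquad Y=e^{y},\qquad \mathbb E=\mathbb E_\infty .
$$
The process $Y$ starts at $1$ and follows two rules:

- over an interval $(s,t]$ without arrivals, it is multiplied by $e^{u_t-u_s}$;
- at each arrival $\tau_n$ with $n\ge1$, it is replaced by $\max(Y,1)$.

The same rules can be run from any $x>0$, which we indicate by a superscript, as in $\mathbb E^x$. In all cases $S$ is the first time that $Y\ge B$.

The data have stationary independent increments, so $Y$ is strong Markov. Both rules are monotone, so **two copies driven by the same data stay in order**.

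The function $h(x)=\mathbb E^xS$ satisfies
$$
0<h(x)\le H<\infty\qquad(0<x<B)\tag{1}
$$
for a constant $H$. Positivity follows from right-continuity of the paths. For the upper bound, consider the event that $(k,k+1]$ contains an arrival $\tau$ with $u_{k+1}-u_\tau\ge\nu$. It forces $S\le k+1$, whatever the starting point. For $k=0,1,\dots$ these events are independent and have the same probability $\varepsilon>0$, so we may take $H=1/\varepsilon$. This argument works for any drift of $u$.

**Lemma.** *Let $\phi:(0,\infty)\to\mathbb R$ be nondecreasing and bounded below. Put*
$$
a(x)=\mathbb E^x\!\int_0^S\phi(Y_t)\,dt,\qquad c=\sup_{0<x<B}\frac{a(x)}{h(x)}.
$$
*Then every stopping time $T$ with $\mathbb ET<\infty$ satisfies*
$$
\mathbb E\int_0^T\phi(Y_t)\,dt\ \ge\ a(1)+c\,(\mathbb ET-\mathbb ES).
$$

*Proof.* The function $\phi$ is bounded on $(0,B)$, so $c$ is finite. Replacing $\phi$ by $\phi-c$, we may assume that $c=0$. Then $a\le0$ on $(0,B)$.

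Fix $x\in(0,B)$. Let $Z$ start at $1$ and follow the same rules as $Y$, with the same data, except that it is instantly restarted at $x$ whenever it enters $[B,\infty)$. Then $Z<B$. Also $Z\le Y$, because restarts only lower $Z$.

Let $S=\sigma_0<\sigma_1<\cdots$ be the restart times. Their gaps are positive and i.i.d., so $\sigma_k\to\infty$. Let $N$ be the number of restarts in $[0,T]$, so that $\sigma_N$ is the first restart strictly after $T$. We can cut $[0,\sigma_N]$ either at $T$ or at the restarts:
$$
\int_0^T+\int_T^{\sigma_N}\;=\;\int_0^{\sigma_0}+\sum_{k\ge0}\mathbf 1_{\{\sigma_k\le T\}}\int_{\sigma_k}^{\sigma_{k+1}} .
$$
Apply this to the integrands $1$ and $\phi(Z_t)$. Since $\{\sigma_k\le T\}\in\mathcal F_{\sigma_k}$, the strong Markov property at $T$ and at each $\sigma_k$ gives
$$
\mathbb ET+\mathbb Eh(Z_T)=h(1)+h(x)\,\mathbb EN,\tag{2}
$$
$$
\mathbb E\int_0^T\phi(Z_t)\,dt+\mathbb Ea(Z_T)=a(1)+a(x)\,\mathbb EN.\tag{3}
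$$
Both sides of (2) are at most $\mathbb ET+H<\infty$. As $\phi(Z)$ is bounded, this justifies exchanging sum and expectation in (3). It also gives $\mathbb EN\le(\mathbb ET+H)/h(x)$.

Using $Y\ge Z$, (3) and $a\le0$, we obtain
$$
\mathbb E\int_0^T\phi(Y_t)\,dt\ \ge\ a(1)+a(x)\,\mathbb EN\ \ge\ a(1)+\frac{a(x)}{h(x)}\,(\mathbb ET+H).
$$
The supremum of the right side over $x$ is $a(1)$, because $c=0$. ∎

## 3. Proof of optimality

**Weighting the delays.** Put $w_0=1$, and let $w_n=(1-Y_{\tau_n-})^+$ be the amount added to $Y$ at $\tau_n$ for $n\ge1$. The two rules say that
$$
Y_t=\sum_{n:\,\tau_n\le t}w_n\,e^{u_t-u_{\tau_n}}.
$$
On $\mathcal F_{\tau_n+s}$, the density of $\mathbb P_{\tau_n}$ with respect to $\mathbb P_\infty$ is $e^{u_{\tau_n+s}-u_{\tau_n}}$. Apply this to the event $\{T>\tau_n+s\}$ and integrate over $s\ge0$:
$$
D_n(T)=\mathbb E\Big[\int_{\tau_n}^\infty\mathbf 1_{\{t<T\}}\,e^{u_t-u_{\tau_n}}\,dt\ \Big|\ \mathcal F_{\tau_n}\Big].
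$$
Since $D_n(T)=0$ on $\{T\le\tau_n\}$, Tonelli's theorem gives
$$
\mathbb E\int_0^TY_t\,dt=\sum_{n\ge0}\mathbb E\big[w_nD_n(T)\big]\le J(T)\,K(T),
\qquad K(T):=\mathbb E\sum_{n:\,\tau_n\le T}w_n.\tag{4}
$$

The compensation formula states that $\mathbb E\sum_{n\ge1}V_{\tau_n}=\lambda\,\mathbb E\int_0^\infty V_t\,dt$ for every nonnegative predictable process $V$. With $V_t=(1-Y_{t-})^+\mathbf 1_{\{t\le T\}}$ it gives
$$
K(T)=1+\lambda\,\mathbb E\int_0^T(1-Y_t)^+\,dt.\tag{5}
$$
In particular $1\le K(T)\le1+\lambda\,\mathbb ET$.

**Equality for $S$.** Let $d=\mathbb E_0S=D_0(S)>0$. On $\{\tau_n<S\}$, the delay $D_n(S)$ equals $\mathbb E_0^xS$ evaluated at $x=Y_{\tau_n}\ge1$. By monotonicity this is at most $d$. Hence $J(S)=d$.

If $w_n>0$ and $\tau_n\le S$, then $Y_{\tau_n}=1$, so $\tau_n<S$ and $D_n(S)=d$. Thus (4) is an equality for $T=S$. This also shows that $d\le BH<\infty$.

**Conclusion.** Take
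$$
\phi(x)=x-\lambda d\,(1-x)^+,
$$
which is increasing and bounded below. By (4) and (5), every integrable stopping time $T$ satisfies
$$
\mathbb E\int_0^T\phi(Y_t)\,dt\le d+\big(J(T)-d\big)K(T),
$$
with equality for $T=S$. So in the Lemma we have $a(1)=d$ and $c\ge d/h(1)>0$. The Lemma now yields
$$
c\,(\mathbb ET-\mathbb ES)\le\big(J(T)-d\big)K(T).\tag{6}
$$

Let $T$ be any stopping time with $J(T)<d$. Apply (6) to $T\wedge k$. Since $J(T\wedge k)\le J(T)$ and $K\ge1$,
$$
c\,\big(\mathbb E[T\wedge k]-\mathbb ES\big)\le J(T)-d<0 .
$$
Letting $k\to\infty$ gives $\mathbb ET<\mathbb ES$. This proves (a). ∎

## 4. The optimal performance

We compute both means at once. Under $Q_y$, let $u$ be a Brownian motion started at $y$, independent of the arrivals, with variance $\mu^2$ per unit time and drift $\alpha\neq0$. Start the statistic at $Y_0=e^y$. Write $Q_y[\,\cdot\,]$ for expectation, and put $f(y)=Q_y[S]$, which is finite by (1). Define
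$$
\theta=\frac{2\alpha}{\mu^2},\qquad r_\pm=\frac{\sqrt{\alpha^2+2\lambda\mu^2}\mp\alpha}{\mu^2}>0,\qquad\text{so that }\ r_--r_+=\theta .
$$
We use the Laplace transform of a Brownian passage time [5, §3.5.C] in the following form. The probability that $u$ reaches $y+z$ before $\tau_1$ is $e^{-r_+z}$, and the probability that it reaches $y-z$ before $\tau_1$ is $e^{-r_-z}$, for $z\ge0$.

Let $\rho$ be the first arrival at which $u<0$, and let $\eta$ be the first time that $u=\nu$.

**The undershoot is exponential.** For $y,z\ge0$, the strong Markov property at the passage to $-z$ gives
$$
Q_y(u_{\tau_1}<-z)=e^{-r_-(y+z)}\,Q_0(u_{\tau_1}<0).
$$
As a function of $z$, this is a multiple of $e^{-r_-z}$. Apply it at time $\tau_{n-1}$ on the event $\{\rho>\tau_{n-1}\}$, where $u_{\tau_{n-1}}\ge0$, and sum over $n\ge1$. It follows that
$$
G_y(z):=Q_y(\rho<\infty,\ u_\rho<-z)
$$
is a multiple of $e^{-r_-z}$. By the strong Markov property at $\eta$, so is
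$$
Q_y(\rho<\eta,\ u_\rho<-z)=G_y(z)-Q_y(\eta<\rho)\,G_\nu(z).
$$
Thus, given $\rho<\eta$, the variable $-u_\rho$ is exponential with rate $r_-$.

**Three linear equations.** Let $0\le y\le\nu$ and $\zeta=\rho\wedge\eta$. We have $\log Y=u$ before $\rho$, and $\log Y_\rho=0$. Hence $\zeta\le S$, and $\zeta$ is integrable for every drift. With $p=Q_y(\eta<\rho)$ and $q=1-p$,
$$
f(y)=Q_y[\zeta]+q\,f(0),\qquad
y+\alpha\,Q_y[\zeta]=p\,\nu-\frac q{r_-},\qquad
e^{-\theta y}=p\,e^{-\theta\nu}+q\,\frac{r_-}{r_+}.\tag{7}
$$
The first equation is the strong Markov property at $\zeta$. The second is Wald's identity $Q_y[u_\zeta]=y+\alpha Q_y[\zeta]$. The third is Wald's likelihood ratio identity $Q_y[e^{-\theta(u_\zeta-y)}]=1$. The latter holds because $e^{-\theta(u_t-y)}$ is the likelihood ratio of drift $-\alpha$ against drift $\alpha$, and $\zeta$ is almost surely finite under both.

Take $y=0$. The third equation reads $p(1-e^{-\theta\nu})=q\,\theta/r_+$, so $p>0$. The first two then give
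$$
\alpha f(0)=\nu-\frac{q}{p\,r_-}=\nu-\frac{r_+}{\theta\,r_-}\big(1-e^{-\theta\nu}\big).\tag{8}
$$
The parameters $(\alpha,\theta,r_+,r_-)$ equal $(\mu^2/2,\,1,\,r,\,r+1)$ under $\mathbb P_0$ and $(-\mu^2/2,\,-1,\,r+1,\,r)$ under $\mathbb P_\infty$. Substituting them in (8) proves (b). ∎

**Remark.** This also recovers the formula for a general starting point [10, Theorem 1]. Inserting (8) into (7) gives
$$
\alpha f(y)=\nu-y-\frac{r_+}{\theta\,r_-}\big(e^{-\theta y}-e^{-\theta\nu}\big)\qquad(0\le y\le\nu).
$$
From $y<0$, the process $\log Y$ returns to $0$ at $\tau_1$ or when $u$ reaches $0$, whichever comes first. Therefore $f(y)=f(0)+(1-e^{r_+y})/\lambda$ for $y<0$.

## 5. Two by-products

The proof of the Theorem is complete. Sections 2 and 3 never use the equality $Y_S=B$, so they also apply when the statistic can overshoot the threshold.

**Lévy processes.** *Suppose that the pre-change and post-change laws of $\xi$ are distinct Lévy laws, equivalent on every finite time interval, with the underlying processes independent of the arrivals. Let $u$ be their log-likelihood ratio. Then part (a) holds as stated.*

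To prove this, take the filtration right-continuous and universally completed, so that passage times are stopping times. The process $u$ is a Lévy process under both laws [13, Theorem 33.2], and almost surely it does not jump at an arrival. The only step of Sections 2 and 3 that needs a change is the upper bound in (1), which those sections use only under $\mathbb P_\infty$.

Since $\mathbb Ee^{u_1}=1$ and $u_1$ is not almost surely zero, $\mathbb P_\infty(u_1>\delta)>0$ for some $\delta>0$. Hence $\mathbb P_\infty(u_m\ge\nu)>0$ for some integer $m$. Divide time into blocks of length $m+1$. In each block, use the event that its first arrival $\tau$ falls in its first unit of time and $u_{\tau+m}-u_\tau\ge\nu$. These events give (1) as before.

**The ordinary CUSUM test in discrete time.** Consider i.i.d. observations with distinct, equivalent pre-change and post-change laws, and likelihood ratios $\ell_t$. Put
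$$
Y_0=0,\qquad Y_t=\max(Y_{t-1},1)\,\ell_t,\qquad S=\min\{t:Y_t\ge B\},\qquad B>0 .
$$
The Lemma and its proof hold with sums over $0\le t<T$ in place of integrals, with states in $[0,B)$, and with initial state $0$.

Take $\tau_n=n$, $w_n=(1-Y_n)^+$ and $K(T)=\mathbb E\sum_{n<T}w_n$. Then $\max(Y_t,1)=\sum_{n\le t}w_n\ell_{n+1}\cdots\ell_t$, and (4) becomes
$$
\mathbb E\sum_{t<T}\max(Y_t,1)\le J(T)K(T),
$$
with equality for $S$. The choice $\phi(x)=\max(x,1)-d(1-x)^+$ gives $a(0)=0$, hence $c\ge0$, and the Lemma again yields (6). Since $K(T\wedge k)\ge\mathbb P_\infty(T>0)$ for $k\ge1$, truncation as in Section 3 shows that $J(T)<d$ implies $\mathbb ET<\mathbb ES$. This recovers the optimality of Page's test [8] without optimal stopping theory.
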